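# THE POWER-CONJUGACY PROBLEM IN SMALL CANCELLATION GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We construct a finite C(4)-T(4)-P presentation for which no algorithm decides whether two given elements have conjugate nonzero powers. This answers a question of I. Kapovich in the negative. For C(6) groups we prove the opposite, with no restriction on pieces or torsion: one algorithm solves this problem for all finite C(6) presentations. The reason is that each such group has an exponent $N$ such that, for $g$ of infinite order, whatever commutes with a nonzero power of $g$ commutes with $g^N$.

## 0. INTRODUCTION.

In [K] I. Kapovich used translation numbers to extract roots algorithmically in C(4)-T(4)-P, C(6)-P and C(3)-T(6)-P groups. He deduced that in these groups one can decide whether one element is conjugate to a power of another. The situation changes when both exponents are unknown.

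**Definition.** Elements $g,h$ of a group are **power-conjugate** if $g^m$ is conjugate to $h^n$ for some nonzero integers $m,n$. The **power-conjugacy problem** is to decide whether two given words represent power-conjugate elements.

Question 5 of [K] asks whether this problem is solvable in the groups above, and suggests that it is. Translation numbers determine the ratio $|m/n|$, but they do not bound $m$ and $n$. Our first result implies that in general there is no recursive bound.

**Theorem 0.1.** *There are a group $G$, given by a finite $C''(4)$-$T(4)$ presentation, and a generator $z$ of $G$ such that no algorithm decides whether a given word is power-conjugate to $z$. In particular, the power-conjugacy problem is unsolvable in some C(4)-T(4)-P group.*

This group is the fundamental group of a compact nonpositively curved square complex. It is biautomatic and has solvable conjugacy problem [GS2]. The square complex is a VH-complex, so the group is also systolic [EP].

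For C(6) groups the answer is positive, even without the condition P. We write $Z(g)$ for the centralizer of $g$ and $|g|$ for its word length.

**Theorem 0.2.** *Let $G=\langle S|R\rangle$ be a finite C(6) presentation. There is an integer $N\ge1$, computable from the presentation, such that*
$$Z(g^m)\subseteq Z(g^N)$$
*for every $g\in G$ of infinite order and every $m\neq0$.*

**Theorem 0.3.** *There is an algorithm which, given a finite C(6) presentation and two words, decides whether they are power-conjugate. There is a constant $M$, computable from the presentation, such that power-conjugate elements $g,h$ of infinite order have conjugate powers $g^m,h^n$ with $0<m\le M|h|$ and $0<|n|\le M|g|$.*

**Corollary 0.4.** *In a finitely presented C(6) group, the commensurator of an infinite cyclic subgroup $\langle g\rangle$ contains $Z(g^N)$ with index at most two. In particular it is finitely generated.*

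These results settle two of the three cases of Kapovich's question, in opposite directions. We do not settle the C(3)-T(6)-P case.

Power-conjugacy for other small cancellation groups and amalgams was studied by M. Anshel and P. Stebe [AS] and by L. Comerford [Com]. A. Olshanskii and M. Sapir [OS] constructed a finitely presented group with solvable conjugacy problem and unsolvable power-conjugacy problem. D. Osajda and T. Prytuła [OP] proved that the centralizer of an element of infinite order in a systolic group, and so in a C(6) group, is commensurable with $F_n\times\mathbb Z$. Theorem 0.2 concerns how these centralizers grow as one passes to powers. Its conclusion fails for square complexes: an example of D. Wise [W2] contains a cyclic subgroup whose commensurator is not finitely generated, see [HP, Proposition 9.1].

Theorem 0.1 is proved in section 2 by a construction in the spirit of E. Rips [Ri]. Its ingredients are the word-difference automata of [ECHLPT] and a linear automaton over $\mathbb F_3$ of the kind studied in [BDR] and [SS]. The idea that parallel lines in a square complex can have unbounded periods is Wise's [W2].

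Sections 3 and 4 treat C(6) groups. We use Wise's systolic complex [W1] and minimal surfaces in the manner of T. Elsner [E1]. Hexagonal patterns in C(6) complexes were studied by H. Bigdely and Wise [BW]. The main step here is Proposition 4.3, which says that such a pattern can branch along a row only if the row has bounded period.

## 1. Definitions, notations and preliminary facts

**Small cancellation conditions.**

We use the conventions of [LS] and [K]. The set $R$ of relators is closed under cyclic permutations and inverses. A **piece** is a nonempty common initial segment of two distinct relators. The condition C($p$) says that no relator is a product of fewer than $p$ pieces. The condition T(4) says that the link of the vertex of the presentation complex has no cycle of length three. The condition P says that pieces have length one and that no relator is a proper power. A $C''(4)$ presentation is a C(4)-P presentation whose relators have length four.

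**The complex of cells.**

Let $G=\langle S|R\rangle$ be a finite C(6) presentation, and let $r$ be the greatest length of a relator. We may assume that every generator occurs in a relator. Indeed, if $s$ does not, add a new generator $s'$ and the relator $ss'$.

A **cell** is the subgraph of the Cayley graph traced by a closed path labelled by a relator. Let $W$ be the nerve of the family of cells. Its vertices are the cells, and two distinct cells are adjacent when they meet. We denote by $d$ the edge-path metric on the vertices of $W$. The following facts are due to Wise [W1]; proofs are given in [OP, sections 6 and 7].

(a) Every cell is a simple cycle. Two distinct cells which meet do so in a vertex or in an arc labelled by a piece. Consequently *no cell is contained in the union of five other cells*.

(b) Three pairwise intersecting cells have a common vertex.

(c) $W$ is systolic: it is a simply connected flag complex with no induced cycles of length 4 or 5.

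Put
$$\Delta=r|R|,\qquad b(j)=(\Delta+1)^j,\qquad \Phi=r\,b(1),\qquad k=\Delta!\,.$$
The valence and the dimension of $W$ are at most $\Delta$, and a ball of radius $j$ has at most $b(j)$ vertices. The group $G$ acts freely on the vertices of the Cayley graph, so the stabilizer of a cell has order at most $r$. Hence at most $r\,b(j)$ elements move a given cell by a distance at most $j$.

We use the following properties of systolic complexes.

(d) A closed edge path of length $n$ extends to a simplicial map of a triangulated disc with $O(n^2)$ vertices [E1].

(e) Let $d(O,A)=n\ge2$, and let $B\ne B'$ be neighbours of $A$ at distance $n-1$ from $O$. Then $B$ and $B'$ have a common neighbour at distance $n-2$ from $O$ [JS, section 7].

(f) Every finite subgroup of $G$ stabilizes a simplex [CO]. So it has order at most $\Phi$.

(g) An isometry which stabilizes no simplex stabilizes a thick geodesic [E2]. This is a full subcomplex with vertices $A_i$, $i\in\mathbb Z$, such that for some $j\le\dim W$ the vertices $A_i\ne A_{i'}$ are adjacent exactly when $|i-i'|\le j$, and $(A_{ij})_{i\in\mathbb Z}$ is a geodesic.

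(h) $G$ is biautomatic [JS]. So centralizers of elements are finitely generated, and finitely generated nilpotent subgroups are virtually abelian [GS1].

**Translation numbers.**

Put $\tau(g)=\lim_{n\to\infty} d(A,g^nA)/n$, where $A$ is any cell. This number is invariant under conjugation, $\tau(g^n)=|n|\tau(g)$, and $\tau(g)\le d(A,gA)$ for all $A$. Since every edge lies in a cell, $\tau(g)\le|g|$.

An **axis** of $g$ is a bi-infinite geodesic of $W$ which $g$ shifts by a positive amount. This amount is then $\tau(g)$. If $g$ has infinite order, it shifts the thick geodesic given by (g). So $g^k$ has an axis, and $k\tau(g)$ is a positive integer.

## 2. C(4)-T(4)-P groups

Let $K$ be a finitely presented group with identity element $e$. Let $\Omega\subseteq K$ be a ball about $e$ whose radius is at least 1 and at least the length of every defining relator. Then $\Omega=\Omega^{-1}$. A word in the alphabet $\Omega$ represents $e$ exactly when it can be changed to the empty word by moves of two kinds:

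* inserting or deleting the letter $e$;
* replacing two adjacent letters by their product when the product lies in $\Omega$, or the reverse of this.

Choose a finite vector space $E$ over $\mathbb F_3$ with $|E|\ge|\Omega|$. Identify $\Omega$ with a subset of $E$ so that $e=0$. For $x\in E$ define $\bar x\in K$ by $\bar x=x$ if $x\in\Omega$ and $\bar x=e$ otherwise.

Let $G_K$ have *horizontal* generators $a_{x,y}$ $(x,y\in E)$, *vertical* generators $p_s$ $(s\in E)$ and $q_c$ $(c\in\Omega)$, and the relations
$$p_s\,a_{x,\,t+s}=a_{x,\,t-s}\,p_t\qquad (x,s,t\in E),\tag{1}$$
$$q_c\,a_{x,y}=a_{y,x}\,q_{c'}\qquad (x,y\in E;\ \ c,c'\in\Omega;\ \ c\bar x=\bar y c'\text{ in }K).\tag{2}$$

**Lemma 2.1.** *This presentation satisfies $C''(4)$-$T(4)$. The assignment $a_{x,y}\mapsto\bar x$, $p_s\mapsto e$, $q_c\mapsto c$ defines an epimorphism $\pi:G_K\to K$.*

*Proof.* Every relation has the form $va=a'v'$, with $v,v'$ vertical and $a,a'$ horizontal. The cyclic word $va\,v'^{-1}a'^{-1}$ and its inverse have eight subwords of length two. These are distinguished from each other by the types and signs of their letters. So to show that pieces have length one, it suffices to check that one of $v,v'$ together with one of $a,a'$ determines the relation.

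In (1), these two letters give $x$, one of $s,t$, and one of $t+s,t-s$. Hence they give both $s$ and $t$. In (2), they give $x,y$ and one of $c,c'$, and the equation $c\bar x=\bar yc'$ gives the other.

The relators have length four and are not proper powers. The link is bipartite, because horizontal and vertical letters alternate, so T(4) holds.

Finally, $\pi$ sends (1) to $\bar x=\bar x$ and (2) to $c\bar x=\bar yc'$. Its image contains $\Omega$. ∎

For $U=(x_1,\dots,x_n)$ and $V=(y_1,\dots,y_n)$ in $E^n$ put
$$A(U,V)=a_{x_1,y_1}\cdots a_{x_n,y_n}.$$
We write $\sim$ for conjugacy in $G_K$. The next lemma shows that the relations (1) allow the second coordinate to be changed at will.

**Lemma 2.2.** *If $n$ is a power of $3$, then $A(U,V)\sim A(U,0)$ for all $U,V\in E^n$.*

*Proof.* Let $T$ be the cyclic shift of $E^n$, so that $(Ts)_i=s_{i+1}$ with indices modulo $n$. Applying (1) $n$ times gives
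$$p_{s_1}\,A(U,(T+1)s)=A(U,(T-1)s)\,p_{s_1}\qquad(s\in E^n).$$
Thus a factor $T+1$ in the second argument can be replaced by $T-1$ without changing the conjugacy class. Doing this $n$ times, we get
$$A(U,(T+1)^ns)\sim A(U,(T-1)^ns).$$
In characteristic 3 we have $(T+1)^n=T^n+1=-1$ and $(T-1)^n=T^n-1=0$. Now take $s=-V$. ∎

An **elementary move** on a word in $\Omega$ replaces two adjacent letters $(x,y)$ by $(xy,e)$, where $xy\in\Omega$, or does the reverse. Elementary moves preserve length. They include the interchange of $e$ with an adjacent letter.

**Lemma 2.3.** *If $n$ is a power of $3$ and $U,U'\in\Omega^n$ differ by an elementary move, then $A(U,0)\sim A(U',0)$.*

*Proof.* Write $U=(x_j)$ and $U'=(x'_j)$, where $(x'_i,x'_{i+1})=(x_ix_{i+1},e)$ and the other letters agree. Put $c_{i+1}=x_{i+1}^{-1}$, and $c_j=e$ for all other $j\in\{1,\dots,n+1\}$. Then $c_jx_j=x'_jc_{j+1}$ in $K$ for $1\le j\le n$. By (2),
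$$q_e\,A(U,U')=A(U',U)\,q_e.$$
Lemma 2.2 now gives $A(U,0)\sim A(U,U')\sim A(U',U)\sim A(U',0)$. ∎

Put $z=a_{0,0}$. Given a word $w$ of length $l$ in $\Omega$, let $n$ be the least power of $3$ greater than $l$. Put $U_w=we^{n-l}$ and $\hat w=A(U_w,0)$. Then $\pi(\hat w)=w$ and $\pi(z)=e$. Both $\hat w$ and $z$ have infinite order, because the exponent sum in the horizontal generators is a homomorphism $G_K\to\mathbb Z$.

**Proposition 2.4.** *Suppose that $K$ is torsion-free. Then $\hat w$ is power-conjugate to $z$ if and only if $w=e$ in $K$.*

*Proof.* If $\hat w^m$ is conjugate to a power of $z$ and $m\ne0$, then applying $\pi$ gives $w^m=e$. So $w=e$.

Conversely, let $w=e$. Choose a reduction of $w$ to the empty word by the two kinds of moves listed at the start of this section. Let $J$ bound the lengths of the words which occur in it. Pad each of these words on the right with letters $e$ to the length $l+J$. Since $e$ can be moved past any letter, the reduction becomes a sequence of elementary moves from $we^J$ to $e^{l+J}$.

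Let $m\ge J$ be a power of $3$. The word $U_w^m$ has length $mn$, which is a power of 3, and it contains $m(n-l)\ge J$ padding letters. Elementary moves bring it to $w^me^{m(n-l)}$. They then change the copies of $w$ into powers of $e$, one at a time, starting from the right. By Lemma 2.3,
$$\hat w^m=A(U_w^m,0)\sim A(e^{mn},0)=z^{mn}.\qquad∎$$

*Proof of Theorem 0.1.* There are torsion-free finitely presented groups with unsolvable word problem; see for instance [CM]. Let $K$ be one, and put $G=G_K$. The map $w\mapsto\hat w$ is computable, so Lemma 2.1 and Proposition 2.4 give the result. ∎

*Remark 2.5.* The conjugacy problem in $G_K$ is solvable. So for $K$ as above, the least exponents which exhibit the power-conjugacy of $\hat w$ and $z$ are not bounded by any recursive function of $|\hat w|$.

## 3. Wheels and flat strips

From now on $G$ and $W$ are as in section 1.

**Definition.** A **wheel** consists of a cell $A$, called the **hub**, and six neighbours $B_1,\dots,B_6$ of $A$ which form an induced cycle in $W$. The intersections $A\cap B_i$ are the **sides** of $A$ in this wheel.

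**Lemma 3.1.** *In a wheel with hub $A$ the following hold.*

(1) *The sides cover $A$, and each side contains an edge lying in no other side.*

(2) *No cell other than $A$ contains two consecutive sides. No two cells other than $A$ together cover three consecutive sides.*

(3) *$A$ is the only common neighbour of $B_1$ and $B_4$.*

*Proof.* Consecutive sides meet by (b), and other pairs of sides are disjoint. Intervals of a line cannot have a 6-cycle as their intersection graph, so the sides cover the circle $A$. If the rest of (1) failed, or if (2) failed, then $A$ would be covered by five other cells. This contradicts (a).

Suppose that $A'\neq A$ is adjacent to $B_1$ and $B_4$. By (c) it is adjacent to $A$. By (b) the arc $A\cap A'$ meets both $B_1$ and $B_4$, so it contains one of the two components of $A\setminus(B_1\cup B_4)$. The other component lies in $B_2\cup B_3$ or in $B_5\cup B_6$. Again five cells cover $A$. ∎

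We shall often use part (2) in the following form. Two arcs are **nested** if one contains the other.

**Lemma 3.2.** *Let $C\ne C'$ be hubs of wheels. Let $\alpha,\beta$ be consecutive sides of $C$, and let $\alpha',\beta'$ be consecutive sides of $C'$. Suppose that $\alpha,\alpha'$ are nested and that $\beta,\beta'$ are nested. Then either $\alpha\subsetneq\alpha'$ and $\beta\supsetneq\beta'$, or $\alpha\supsetneq\alpha'$ and $\beta\subsetneq\beta'$.*

*Proof.* Otherwise one of the two cells contains two consecutive sides of the other. ∎

In particular, if the sides are nested as above and $\alpha=\alpha'$, then $C=C'$.

**Lemma 3.3.** *Let $A_0,\dots,A_n$ be a geodesic such that, for $0<i<n$, the cells $A_{i-1}$ and $A_{i+1}$ are opposite in a wheel with hub $A_i$. Then it is the only geodesic from $A_0$ to $A_n$.*

*Proof.* We use induction on $n$, the case $n\le1$ being trivial. Let $B$ be the penultimate vertex of a geodesic from $A_0$ to $A_n$. It suffices to show that $B=A_{n-1}$. If not, then by (e) the cells $B$ and $A_{n-1}$ have a common neighbour at distance $n-2$ from $A_0$. By induction this neighbour is $A_{n-2}$. Then $B$ is adjacent to $A_{n-2}$ and $A_n$, which contradicts Lemma 3.1(3). ∎

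**Definition.** Let $\ell,\ell'$ be disjoint axes of an element $\gamma$, and put $L=\tau(\gamma)$. A **flat strip** between them is a simplicial map $\phi:\Sigma\to W$ with the following properties.

(i) $\Sigma$ is the region between two disjoint bi-infinite edge geodesics in the tiling of the plane by equilateral triangles.

(ii) $\Sigma$ is invariant under translation by a lattice vector $v$ of combinatorial length $L$, and $\phi(y+v)=\gamma\phi(y)$ for all $y\in\Sigma$.

(iii) The two boundary lines are mapped isomorphically onto $\ell$ and $\ell'$.

(iv) The star of each interior vertex is mapped isomorphically onto a wheel.

The strip is **singular** if $v$ is parallel to an edge of the tiling, and **regular** otherwise.

**Proposition 3.4.** *Let $\ell,\ell'$ be disjoint axes of $\gamma$, with $L=\tau(\gamma)\ge3$. Then there is a flat strip between them. It can be chosen so that $\Sigma/\langle v\rangle$ has $O\big((L+d(\ell,\ell'))^2\big)$ vertices.*

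*Proof.* Consider finite cell decompositions of an annulus in which every face has at most three sides. Loops and multiple edges are allowed. We label the vertices of the universal cover by vertices of $W$, subject to three conditions:

* the generator of the deck group acts on labels as $\gamma$;
* the ends of each edge have equal or adjacent labels;
* the two boundary lines are mapped isomorphically onto $\ell$ and $\ell'$.

Such labelled annuli exist. Take a shortest path $\sigma$ from $\ell$ to $\ell'$, use (d) to fill the quadrilateral formed by $\sigma$, $\gamma\sigma$ and segments of the two axes, and glue $\sigma$ to $\gamma\sigma$. This annulus satisfies the stated bound. Among all labelled annuli choose one with the fewest vertices and, subject to that, the fewest edges.

There are no loops. Indeed, $\gamma^j$ moves every cell by at least $3|j|$, so a loop would bound a disc, and this disc could be collapsed to a point. No edge of the cover has equal labels at its ends. Such an edge could not have both ends on the boundary, where all labels are distinct, so it could be contracted. There are no bigons, since an interior edge of a bigon could be deleted. So all faces are triangles.

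Let $y$ be an interior vertex. Deleting $y$ and the edges at $y$ leaves a face with $\deg y$ sides. If $\deg y\le5$, then by (c) this face can be cut by diagonals into faces with at most three sides, contrary to minimality. The same is possible if $\deg y=6$ and two nonconsecutive neighbours have equal or adjacent labels. Hence $\deg y\ge6$, and in the case of equality the star of $y$ is mapped onto a wheel.

For a boundary vertex $y$ of the cover, let $t(y)$ be the number of triangles at $y$. The axes are geodesics, so $t(y)\geq2$. Moreover, there are no consecutive boundary vertices $y_0,\dots,y_{j+1}$, with $j\ge2$, such that $t(y_1)=t(y_j)=2$ and $t(y_i)=3$ for $1<i<j$. Otherwise the inner edges of the adjacent triangles would join $y_0$ to $y_{j+1}$ by a path of length $j$.

It follows that $\sum(3-t(y))\le0$ over each boundary circle. Equality requires that $t$ take only the values $2,3,4$, with the occurrences of $2$ and $4$ alternating. By Euler's formula,
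$$\sum_{y\text{ interior}}(6-\deg y)+\sum_{y\text{ boundary}}(3-t(y))=0.$$
So all interior degrees equal 6, and equality holds on both boundary circles.

Now develop the universal cover into the equilateral tiling, preserving orientation. Each boundary line goes to a path which uses at most two adjacent edge directions, and so to a geodesic. Its total turning over one period is zero. The deck transformation therefore becomes a translation $v$ of combinatorial length $L$.

We obtain an orientation-preserving immersion of the annulus into the cylinder $\mathbb R^2/\langle v\rangle$, which embeds each boundary circle as an essential curve. Its degree over any point off these two curves is at most one, so it is an embedding. The labelling gives $\phi$. ∎

**Lemma 3.5.** *Let $A,B,C$ be the images of three mutually adjacent interior vertices of a flat strip. Then $A\cap B\cap C$ is a single vertex, and it is an endpoint of each of the arcs $A\cap B$, $B\cap C$, $C\cap A$.*

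*Proof.* The set $I=A\cap B\cap C$ is the intersection of two consecutive sides of $A$, so it is a vertex or an arc. By Lemma 3.1(1), each of the three arcs has an edge outside $I$.

Suppose that $I$ contains an edge. Then two of the three arcs continue past the same end of $I$. These two lie on a common cell, so they continue along the same edge. That edge belongs to all three cells, which is a contradiction.

So $I$ is a vertex. Any two of the three arcs lie on a common cell and meet only in $I$. Hence $I$ is an endpoint of both. ∎

Call a vertex of $\Sigma$ **deep** if its distance from the boundary is at least two. By Lemma 3.5, the cell at a deep vertex is divided into its six sides by six **corners**, as a hexagon of a honeycomb is.

**Lemma 3.6.** *Let $C,C'$ be the images of deep vertices in two flat strips. Suppose that their wheels have three consecutive cells $B_1,B_2,B_3$ in common. Then $C=C'$.*

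*Proof.* By Lemma 3.5, each of $C\cap B_2$ and $C'\cap B_2$ is the closure of one of the two components of $B_2\setminus(B_1\cup B_3)$. If the components were different, four cells would cover $B_2$. So $C\cap B_2=C'\cap B_2$.

The sides $C\cap B_1$ and $C'\cap B_1$ issue from the same end of this arc and run along $B_1$ away from $B_2$. They are therefore nested, and Lemma 3.2 gives $C=C'$. ∎

## 4. C(6) groups

**Branching along rows.**

The boundary lines of a singular strip are straight. So its vertices lie on parallel lines, numbered from $0$ to some $H$. The images of these lines are the **rows** $\rho_0=\ell,\rho_1,\dots,\rho_H=\ell'$. The element $\gamma$ shifts each row by $L=\tau(\gamma)$, so each row is an axis of $\gamma$. The rows $\rho_2,\dots,\rho_{H-2}$ are called **deep**.

Let $(A_i)_{i\in\mathbb Z}$ be a deep row. Removing the arcs $A_{i-1}\cap A_i$ and $A_i\cap A_{i+1}$ from $A_i$ leaves two arcs. As $i$ varies, these join up into two bi-infinite paths, the **rails** of the row. The pair of rails depends only on the sequence $(A_i)$.

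**Definition.** A sequence of cells $(D_i)$ is a **roof** over $(A_i)$ if these two sequences are adjacent deep rows of some singular strip, indexed so that $D_i$ is adjacent to $A_i$ and $A_{i+1}$.

A roof runs along one of the rails, which we orient in the direction of increasing $i$. On this rail lie the corners
$$p_i=A_i\cap A_{i+1}\cap D_i,\qquad q_i=D_{i-1}\cap D_i\cap A_i,$$
in the order $\cdots<p_{i-1}<q_i<p_i<q_{i+1}<\cdots$. The points $p_i$ depend only on the row and the rail. Four consecutive sides of $D_i$ are
$$D_{i-1}\cap D_i,\qquad [q_i,p_i]=D_i\cap A_i,\qquad [p_i,q_{i+1}]=D_i\cap A_{i+1},\qquad D_i\cap D_{i+1}.$$

A **branched row** is a row $(A_i)$ together with two different roofs $(D_i)$ and $(D_i')$ along the same rail. We write $q_i'$ for the corners of the second roof.

**Lemma 4.1.** *In a branched row, either $q_i<q_i'$ for all $i$, or $q_i>q_i'$ for all $i$.*

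*Proof.* The sides of $D_i$ and $D_i'$ at $p_i$ are nested in pairs. By Lemma 3.2, for each $i$ one of the following holds:

* $D_i=D_i'$, and so $q_i=q_i'$ and $q_{i+1}=q'_{i+1}$;
* $q_i<q_i'$ and $q_{i+1}<q_{i+1}'$;
* $q_i>q_i'$ and $q_{i+1}>q_{i+1}'$.

So the same alternative holds for all $i$. It is not the first, because the roofs differ. ∎

The **$i$-th window** of a branched row is the quadruple $(A_i,A_{i+1},D_i,D_i')$.

**Lemma 4.2.** *Two branched rows with the same $0$-th window have the same $i$-th window for all $i\in\mathbb Z$.*

*Proof.* Since the indexing can be shifted and reversed, it suffices to treat $i=1$. We mark the objects of the second branched row with a tilde.

The common window determines $p_0$ and the direction in which the rail runs along $A_1$. It also determines the points $q=q_1$ and $q'=q_1'$, which are the far ends of $D_0\cap A_1$ and $D_0'\cap A_1$. Interchanging the roofs if necessary, assume that $q<q'$. By Lemma 4.1, $q_i<q_i'$ and $\tilde q_i<\tilde q_i'$ for all $i$. Both $p_1$ and $\tilde p_1$ lie on $A_1$ beyond $q'$.

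*Step 1: $p_1=\tilde p_1$.* Suppose not. By symmetry we may assume that
$$q<q'<p_1<\tilde p_1.$$
Consider the three consecutive sides
$$\tilde D_1\cap D_0,\qquad [q,\tilde p_1],\qquad [\tilde p_1,\tilde q_2]$$
of the cell $\tilde D_1$.

The cell $D_1$ meets $A_1$ in $[q,p_1]\subsetneq[q,\tilde p_1]$, so $D_1\neq\tilde D_1$. The sides $D_1\cap D_0$ and $\tilde D_1\cap D_0$ both run from $q$ along $D_0$ away from $A_1$, so they are nested. By Lemma 3.2, $D_1$ contains $\tilde D_1\cap D_0$.

The cell $\tilde D_1'\ne\tilde D_1$ contains $[q',\tilde p_1]$. It also contains $[\tilde p_1,\tilde q_2]$, because $\tilde q_2<\tilde q_2'$.

Since $q'<p_1$, the two cells $D_1$ and $\tilde D_1'$ cover all three sides. This contradicts Lemma 3.1(2).

*Step 2: the roofs agree.* The cells $D_1$ and $\tilde D_1$ now share the side $[q,p_1]$, and their sides along $D_0$ are nested. By Lemma 3.2 they coincide. In the same way $D_1'=\tilde D_1'$.

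*Step 3: the rows agree.* The arc $D_1\cap D_1'$ contains $[q',q_2]$. It ends at $q_2$, because there $D_1'$ continues along $A_2$ and $D_1$ does not. For the same reason it ends at $\tilde q_2$. Hence $A_2\cap D_1=\tilde A_2\cap D_1$.

The sides $A_2\cap A_1$ and $\tilde A_2\cap A_1$ run from $p_1$ along $A_1$ in the same direction, so they are nested. By Lemma 3.2, $A_2=\tilde A_2$. ∎

Put $P=|R|\Delta^3$.

**Proposition 4.3.** *For every branched row there are $t\in G$ and an integer $n$ with $1\le n\le P$ such that*
$$tA_i=A_{i+n},\qquad tD_i=D_{i+n},\qquad tD_i'=D_{i+n}'\qquad\text{for all } i.$$

*Proof.* There are at most $|R|$ orbits of cells, and the last three entries of a window are neighbours of the first. So there are at most $P$ orbits of windows. Among the windows numbered $0,\dots,P$, some $t\in G$ carries one to a later one. A translate of a branched row is a branched row, so Lemma 4.2 applies. ∎

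**Centralizers of powers.**

We use the following elementary observation twice.

$(*)$ *If the set $\{f^{-i}xf^ix^{-1}\mid i\in\mathbb Z\}$ has at most $J$ elements, then $x$ commutes with $f^{J!}$.*

Indeed, the orbit of $x$ under conjugation by $\langle f\rangle$ then has at most $J$ elements.

Put
$$N_1=2\cdot b(2)!\cdot P!,\qquad N_2=N_1\cdot(r\,b(6))!\cdot48\cdot\Phi!\,.$$
In the next two lemmas, $g$ is an element with an axis $\ell$, and $u$ is a vertex of $\ell$. Further, $\gamma=g^m$ with $m>0$ and $L=\tau(\gamma)\ge3$. For each $x\in Z(\gamma)$, the line $x\ell$ is also an axis of $\gamma$.

**Lemma 4.4.** *Let $x\in Z(\gamma)$. If there is a singular strip between $\ell$ and $x\ell$, then $x$ commutes with $g^{N_2}$.*

*Proof.* Let the rows be $\rho_0=\ell,\dots,\rho_H=x\ell$. Put $f=g^{N_1}$ and $s=\tau(f)$. We first show that, if $H\ge4$, then $f$ shifts every deep row by $s$.

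Each translate $g^j\rho_2$ is an axis of $\gamma$ which passes within distance 2 of $u$. If two of these translates share a vertex $A$, then they share all the vertices $\gamma^iA$, and so they coincide by Lemma 3.3. Hence there are at most $b(2)$ of them. Therefore $g^{b(2)!}$ shifts $\rho_2$, and its square preserves both rails. Thus $f$ shifts $\rho_2$ by $s$ and preserves its rails, and $P!$ divides $s$.

Suppose that $f$ shifts $\rho_j=(A_i)$ by $s$ and preserves its rails, and that $\rho_{j+1}=(D_i)$ is deep. Then $D_i'=fD_{i-s}$ defines a roof over $(A_i)$ along the same rail as $(D_i)$.

If these two roofs were different, Proposition 4.3 would give $t$ and $n$, with $n$ dividing $s$. Both $f$ and $t^{s/n}$ take the vertex $p_0$ of the Cayley graph to $p_s$. So $f=t^{s/n}$, whence $fD_{i-s}=D_i$ for all $i$. This is a contradiction.

Thus the roofs agree, and $f$ shifts $\rho_{j+1}$ by $s$. It preserves the rail which $\rho_{j+1}$ shares with $\rho_j$, and so it preserves the other rail too. The claim follows by induction.

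Whatever the value of $H$, we now have a row $\rho_j$ with $H-j\le3$ which $f$ shifts by $s$: take $j=0$ if $H\le3$, and $j=H-2$ otherwise. The element $xfx^{-1}$ shifts $\rho_H$ by $s$ in the same direction. Corresponding vertices of $\rho_j$ and $\rho_H$ are at distance at most 3. Hence
$$d(f^i xu,\;xf^ix^{-1}\,xu)\le6\qquad\text{for all }i\in\mathbb Z.$$
So the elements $f^{-i}xf^ix^{-1}$ all move the cell $xu$ by at most 6. There are at most $r\,b(6)$ such elements, and $(*)$ applies. ∎

**Lemma 4.5.** *The number of elements $x\in Z(\gamma)\setminus Z(g^{N_2})$ with $d(u,xu)\le n$ is $O(n^3)$. The implied constant may depend on $\gamma$.*

*Proof.* In this proof, "bounded" means bounded in terms of $\gamma$ and the presentation. Each coset $\langle\gamma\rangle x$ contains $O(n)$ elements with $d(u,xu)\le n$. So it suffices to show that there are $O(n^2)$ relevant cosets. Only boundedly many cosets have $x\ell$ within a given bounded distance of $\ell$. We may therefore assume that the two axes are disjoint.

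Take the strip $\phi:\Sigma\to W$ between $\ell$ and $x\ell$ given by Proposition 3.4. By Lemma 4.4 it is regular. Let $e_1,e_2$ be edge vectors at an angle $\pi/3$. After a symmetry of the tiling we may assume that
$$v=\alpha e_1+\beta e_2,\qquad \alpha,\beta\ge1,\quad \alpha+\beta=L.$$
Define the $v$-invariant height function
$$\eta(ie_1+je_2)=\alpha j-\beta i.$$
We may also assume that the line mapped to $\ell$ is the lower boundary and passes through the origin.

Along an edge $\eta$ changes by at most $L$. So $|\eta|\le L^2$ on the lower boundary. Let $h$ be the minimum of $\eta$ on the upper boundary. Start at a vertex where this minimum is attained, and take steps $-e_2$ until the lower boundary is reached. Each step lowers $\eta$ by $\alpha$, so the vertices visited are distinct modulo $v$. By the bound in Proposition 3.4, $h=O(n^2)$.

Put $J=L^2+3L$. If $h<2J+L$, the same path shows that $x\ell$ is at bounded distance from $\ell$. So assume that $h\ge2J+L$. Every lattice point of the band
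$$\Sigma'=\{J\le\eta\le h-J\}$$
is a deep vertex of $\Sigma$. The path above shows that $x\ell$ passes at bounded distance from $\phi(\Sigma')$.

If $y\in\Sigma'$ and $\eta(y)\ge J+L$, then the three consecutive neighbours
$$y+e_1,\qquad y+e_1-e_2,\qquad y-e_2$$
lie in $\Sigma'$ and have smaller height. This is where regularity is used. By Lemma 3.6, their images determine $\phi(y)$. Hence $\phi|_{\Sigma'}$ is determined, as far as it is defined, by $v$ and by the restriction of $\phi$ to the band $\{J\le\eta<J+L\}$.

There are boundedly many possibilities for these data. Indeed, the last band has boundedly many vertices modulo $v$, and their images lie at bounded distance from $\ell$. For each possibility, there are $O(n^2)$ lattice points modulo $v$ with height between $J$ and $O(n^2)$.

Thus, modulo $\langle\gamma\rangle$, the cell $xu$ lies at bounded distance from a set of $O(n^2)$ cells which does not depend on $x$. The lemma follows. ∎

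*Proof of Theorem 0.2.* Put $N=kN_2$. Replacing $g$ by $g^k$, we must show that $Z(g^m)\subseteq Z(g^{N_2})$ whenever $g$ has an axis. We may replace $m$ by a multiple. So assume that $m>0$, that $N_2$ divides $m$, and that $\gamma=g^m$ has $\tau(\gamma)\ge3$.

Suppose that $x\in Z(\gamma)\setminus Z(g^{N_2})$. Left multiplication by $x$ maps $Z(g^{N_2})$ injectively into $Z(\gamma)\setminus Z(g^{N_2})$, and it changes the displacement of $u$ by a bounded amount. By Lemma 4.5, only $O(n^3)$ elements of $Z(\gamma)$ move $u$ by at most $n$.

Hence the subgroup $Q=\langle g,x\rangle$ has at most cubic growth. By Gromov's theorem [Gr] it is virtually nilpotent. By (h) it is virtually abelian, of rank at most three. So $Q$ has a finite normal subgroup $F$ such that $Q/F$ is a crystallographic group of dimension at most three. By (f), $|F|\le\Phi$.

The order of a finite subgroup of $GL_3(\mathbb Z)$ divides 48. So $f=g^{48}$ maps into the translation lattice of $Q/F$. The element $x$ centralizes a nonzero power of $f$, and the lattice is torsion-free. Therefore $x$ centralizes $f$ modulo $F$, and all the elements $f^{-i}xf^ix^{-1}$ lie in $F$. By $(*)$, $x$ commutes with $g^{48\cdot\Phi!}$, and hence with $g^{N_2}$. This is a contradiction. ∎

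*Proof of Theorem 0.3.* Put $M=kN\cdot\Phi!$. Let $g,h$ be power-conjugate elements of infinite order. After conjugating $h$, and inverting it if necessary, we have $g^m=h^n$ with $m,n>0$. In particular $m\tau(g)=n\tau(h)$. By Theorem 0.2, $h$ commutes with $g^N$.

The numbers $\alpha=kN\tau(g)$ and $\beta=k\tau(h)$ are positive integers, and $m\alpha=nN\beta$. Put $y=g^{N\beta}h^{-\alpha}$. Then
$$y^m=h^{nN\beta-m\alpha}=1.$$
By (f), $y^{\Phi!}=1$. This says that
$$g^{M\tau(h)}=h^{M\tau(g)}.$$
Since $\tau(g)\le|g|$ and $\tau(h)\le|h|$, the stated bounds follow.

The word and conjugacy problems for finite C(6) presentations are solvable by algorithms which are uniform in the presentation [LS, Chapter V]. Given $g$ and $h$, we first test whether they have finite order, using (f). If one of them does, they are power-conjugate exactly when both do. If neither does, we test the finitely many pairs of exponents allowed by the bounds. ∎

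*Proof of Corollary 0.4.* If $xg^mx^{-1}=g^n$ with $m,n\neq0$, then comparing translation numbers gives $n=\pm m$. The sign defines a homomorphism from the commensurator to $\{\pm1\}$. By Theorem 0.2 its kernel is $Z(g^N)$, which is finitely generated by (h). ∎

*Remark 4.6.* Under the condition P every side is a single edge, so branched rows do not exist. Lemmas 4.1 and 4.2 are needed only for presentations with longer pieces.

## 5. Open questions.

**Question 1.** Is the power-conjugacy problem solvable in C(3)-T(6)-P groups?

This is the remaining case of Question 5 in [K]. The construction of section 2 changes one coordinate of a line while keeping the other fixed, and this uses the right angles of a square complex. The argument of section 4 uses the linear order on the boundary of a cell. We have no substitute for either in a triangle complex.

**Question 2.** Is the power-conjugacy problem solvable in every cocompact lattice in a product of two trees?

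The presentation complex of $G_K$ embeds in a complete square complex by the methods of [W2]. However, the homomorphism $\pi$ need not extend, so the proof of Proposition 2.4 does not carry over.
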